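\documentclass[a4paper,12pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{hyp}[theo]{Assumption}
\newtheorem{rem}[theo]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbf A}
\newcommand{\B}{\mathbf B}
\newcommand{\n}{\mathbf n}
\newcommand{\Om}{\Omega}
\newcommand{\bmin}{\beta_{\min}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\one}{\mathbf 1}
\newcommand{\ps}[1]{\langle #1\rangle}

\title{On the semi-classical 3D Neumann Laplacian\\ with a generic magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
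\maketitle

\begin{abstract}
We study the magnetic Neumann Laplacian on a smooth bounded domain of $\R^3$, in the regime where the first eigenfunctions concentrate on the boundary. For an open and dense set of fields in this regime, we prove that each low-lying eigenvalue is simple and has a complete semi-classical expansion. The earlier results for fields of variable strength give three terms, and exclude the fields that are tangent to the boundary at the point of concentration. These fields fill a set with non-empty interior. For them the expansion is in powers of $h^{1/6}$ and the gaps are of order $h^{3/2}$. We also give estimates that are uniform with respect to the index of the eigenvalue.
\end{abstract}

\section{Introduction and main results}

Let $\Om\subset\R^3$ be a smooth bounded domain, $\A\in C^\infty(\overline\Om,\R^3)$ and $\B=\nabla\times\A$. We denote by $P_h$ the self-adjoint operator defined by the form
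$$q_h(\psi)=\int_\Om|(ih\nabla+\A)\psi|^2dx,\qquad\psi\in H^1(\Om),$$
and by $\lambda_1(h)\le\lambda_2(h)\le\cdots$ its eigenvalues. Their behaviour as $h\to0$ governs the onset of superconductivity, see \cite{FH}.

\paragraph{Models in the half-space}~\\
Let $\sigma(\theta)$ be the bottom of the spectrum of the Neumann problem in $\R^3_+$, for $h=1$ and a constant unit field making the angle $\theta\in[0,\frac\pi2]$ with the boundary. The function $\sigma$ is continuous and increases from $\Theta_0\in(0,1)$ to $1$. For $0<\theta<\frac\pi2$, $\sigma(\theta)$ is the lowest eigenvalue, simple and isolated, of the Neumann realization on $\{\tau>0\}$ of
$$H(\theta)=D_s^2+D_\tau^2+(\tau\cos\theta-s\sin\theta)^2 .$$
For $\theta=0$ the model is the de Gennes operator $\mathfrak h(\xi)=D_\tau^2+(\tau-\xi)^2$ on $\R_+$, with Neumann condition. Its lowest eigenvalue $\mu(\xi)$ decreases on $(-\infty,\xi_0]$ and increases on $[\xi_0,\infty)$, with $\mu(\xi_0)=\Theta_0$ and $\delta_0:=\mu''(\xi_0)/2>0$. Moreover,
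\begin{equation}\label{small}
\sigma(\theta)=\Theta_0+\sqrt{\delta_0}\,\theta+O(\theta^2).
\end{equation}
These facts can be found in \cite{LP,HM1,FH}. With $\n$ the inward normal, we define on $\partial\Om$ the angle $\theta(x)\in[0,\frac\pi2]$ by $|\B|\sin\theta=|\B\cdot\n|$, and we set
$$\beta(x)=|\B(x)|\,\sigma(\theta(x)),\qquad\bmin=\min_{\partial\Om}\beta,\qquad b_{\min}=\min_{\overline\Om}|\B| .$$

\paragraph{Earlier results}~\\
Lu and Pan \cite{LP} proved that $\lambda_1(h)=h\min(\bmin,b_{\min})+o(h)$. We work under the surface superconductivity condition
\begin{equation}\label{surf}
\bmin<b_{\min}.
\end{equation}
It forces $\theta<\frac\pi2$ at the minima of $\beta$. Suppose that $\beta$ has a non-degenerate minimum at a point $x_0$ \emph{where $\theta(x_0)>0$}. Raymond \cite{Ra} showed that, for each $n$, some eigenvalue lies within $O(h^{5/2})$ of
\begin{equation}\label{three}
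\bmin h+ch^{3/2}+\big((n-\tfrac12)\omega+d\big)h^2,\qquad
\omega=\frac{\sqrt{\det\mathrm{Hess}\,\beta(x_0)}}{|\B\cdot\n|(x_0)} .
\end{equation}
When the minimum is unique, Aafarani, Abou Alfa, H\'erau and Raymond \cite{AAHR} proved that $\lambda_n(h)$ is given by \eqref{three} modulo $o(h^2)$, for fixed $n$. To our knowledge this is the best result under \eqref{surf} for fields of variable strength.

Minima with $\theta=0$ have been studied when $|\B|$ is constant. Then $\beta$ is minimal on the whole of
$$\Gamma=\{x\in\partial\Om:\ \B\cdot\n=0\}.$$
Helffer and Morame \cite{HM2} and Helffer and Kachmar \cite{HK} found a second term of order $h^{4/3}$. H\'erau and Raymond \cite{HR} found gaps of order $h^{5/3}$.

\paragraph{Main assumption}~\\
The condition $\theta(x_0)>0$ is not generic. Indeed, by \eqref{small},
\begin{equation}\label{crease}
\beta=\Theta_0|\B|+\sqrt{\delta_0}\,|\B\cdot\n|+O(|\B\cdot\n|^2).
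\end{equation}
Thus $\beta$ has a crease along $\Gamma$, in which a minimum can stay under all small perturbations. Let $x_0\in\Gamma$ be a minimum of $\beta$, and let $\nabla_\partial$ be the gradient on $\partial\Om$. We set $\kappa=|\nabla_\partial(\B\cdot\n)(x_0)|$. If $\kappa>0$, then $\Gamma$ is a smooth curve near $x_0$. We then denote by $b''$ the second derivative of $|\B|$ along $\Gamma$ at $x_0$, with respect to arc length, and we let
$$a=\frac{\Theta_0\,\big|\nabla_\partial|\B|(x_0)\big|}{\sqrt{\delta_0}\,\kappa}.$$
By \eqref{crease}, minimality implies $a\le1$ and $b''\ge0$.

\begin{hyp}\label{H}
Condition \eqref{surf} holds, $\beta$ attains its minimum at a single point $x_0$, and we are in one of the following cases:
\begin{itemize}
\item[(O)] \emph{oblique case}: $\theta(x_0)>0$ and $\mathrm{Hess}\,\beta(x_0)>0$;
\item[(T)] \emph{tangent case}: $\theta(x_0)=0$, $\kappa>0$, $a<1$ and $b''>0$.
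\end{itemize}
\end{hyp}

\begin{prop}\label{generic}
In the $C^\infty$ topology, each of the two cases defines an open set of potentials $\A$. Their union is dense in the open set defined by \eqref{surf}.
\end{prop}

For example, in the unit ball, the field $\B=(0,0,1+\epsilon x_1)$ is in case (T) for every $\epsilon\in(0,1)$, with $x_0=(-1,0,0)$. Hence so are all nearby fields.

\paragraph{Second term in the tangent case}~\\
Case (T) involves the Montgomery operator with an additional linear term:
$$M_a(\xi)=D_\rho^2+\Big(\frac{\rho^2}2-\xi\Big)^2+a\rho\quad\text{on }L^2(\R).$$
Let $\nu_a(\xi)$ be its lowest eigenvalue. Thanks to the next theorem, no spectral hypothesis has to be added to Assumption \ref{H}.

\begin{theo}\label{band}
For $|a|<1$, the function $\nu_a$ is positive and tends to $+\infty$ as $|\xi|\to\infty$. It has exactly one critical point $\xi_a$, and $\nu_a''(\xi_a)>0$.
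\end{theo}

For $a=0$ this is due to Helffer \cite{He} and to Helffer and L\'eautaud \cite{HL}. Their proofs use the parity of the potential, which is lost here.

Let $\gamma$ be the angle between $\B(x_0)$ and $\Gamma$. We set
$$\Lambda=\sqrt{\delta_0\cos^2\gamma+\sin^2\gamma},\qquad k=\sqrt{\delta_0}\,\Lambda\kappa,\qquad k'=\frac{\Theta_0\delta_0b''}{2\Lambda^2k^{2/3}} .$$

\paragraph{Complete asymptotics}~\\
Our main result is the following.

\begin{theo}\label{main}
Under Assumption \ref{H}, for each $n\ge1$, the eigenvalue $\lambda_n(h)$ is simple for small $h$ and has a complete asymptotic expansion. In case (O),
$$\lambda_n(h)\sim\bmin h+ch^{3/2}+\big((n-\tfrac12)\omega+d\big)h^2+\sum_{j\ge5}c_{n,j}h^{j/2},$$
with $\omega$ as in \eqref{three}. In case (T),
$$\lambda_n(h)\sim\bmin h+k^{2/3}\nu_a(\xi_a)h^{4/3}+\big((n-\tfrac12)\omega+d\big)h^{3/2}+\sum_{j\ge10}c_{n,j}h^{j/6},$$
with $\omega=\Lambda^{-1}\sqrt{\Theta_0\,\delta_0\,b''\,\nu_a''(\xi_a)}$. The real constants $c$ and $d$ do not depend on $n$.
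\end{theo}

\paragraph{Uniform estimates}~\\
The proof also describes the eigenvalues in a window of size proportional to $h$. In case (T), let $e_n(h)$ be the $n$-th eigenvalue of
\begin{equation}\label{model}
k^{2/3}\Big(D_\rho^2+\big(\tfrac{\rho^2}2-h^{1/6}D_S\big)^2+a\rho\Big)+k'S^2\quad\text{on }L^2(\R^2).
\end{equation}

\begin{theo}\label{unif}
Under Assumption \ref{H}, there are $\eta,C,h_0>0$ such that the following holds for $0<h<h_0$. In case (O), for all $n\le\eta/h$,
$$\big|\lambda_n(h)-\bmin h-ch^{3/2}-\big((n-\tfrac12)\omega+d\big)h^2\big|\le Cn^{3/2}h^{5/2}.$$
In case (T), for all $n$ such that $e_n(h)\le\eta h^{-1/3}$,
$$\big|\lambda_n(h)-\bmin h-e_n(h)h^{4/3}\big|\le Ce_n(h)^{3/2}h^{3/2}.$$
\end{theo}

\begin{rem}~
\begin{enumerate}
\item In case (O), the first three terms are those of \cite{Ra,AAHR}. The further terms and the uniformity in $n$ are new, as is all of case (T).
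\item For $a=0$, the coefficient of $h^{4/3}$ is the value at $x_0$ of the function minimized in \cite{HM2,HK}.
\item We do not treat the non-generic fields left out by Assumption \ref{H}, such as those with several minima, with $\kappa=0$, or with $a=1$.
\end{enumerate}
\end{rem}

\paragraph{Ideas and organization of the paper}~\\
Section 2 proves Theorem \ref{band}. In Section 3 we choose coordinates in which the potential is exactly polynomial on the boundary, as was done in \cite{AAHR} for case (O), and we prove Proposition \ref{generic}. Section 4 derives an effective operator and Section 5 constructs quasimodes. Case (T) needs two successive reductions, as in \cite{HR}.

The lower bounds are proved in Section 6, without pseudodifferential calculus. We first localize the eigenfunctions in a qualitative sense only. We then test their equation against eigenfunctions of the effective operator, so that all the quantitative estimates bear on the latter.

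\section{The model operators}

\subsection{Known properties}\label{known}
If $H$ has a simple isolated eigenvalue $e$ with normalized eigenfunction $u$, we denote by $\cR$ the reduced resolvent. It vanishes on $u$ and equals $(H-e)^{-1}$ on $u^\perp$.

For $H(\theta)$, let $\cE$ be the space of functions each derivative of which belongs to $e^{-\epsilon(\tau+|s|)}L^2$ for some $\epsilon>0$. For $\mathfrak h(\xi_0)$, $M_a(\xi)$ and harmonic oscillators, let $\cE$ be the Schwartz space. In each case $\cE$ contains $u$, and it is stable under $\cR$ and under differential operators with polynomial coefficients. For the ground state of $H(\theta)$ this is \cite[Proposition 2.2 and Corollary 2.3]{Ra}. In dimension one it is classical.

A dilation in $s$ turns $H(\theta)$ into $\tan^2\theta\,D_s^2+D_\tau^2+\cos^2\theta\,(\tau-s)^2$. By the min-max principle, the gap above $\sigma(\theta)$ is therefore locally uniform in $\theta\in(0,\frac\pi2)$.

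For the ground state $u$ of $\mathfrak h(\xi_0)$, the perturbation and virial formulas give (see \cite[Chapter 3]{FH})
\begin{equation}\label{dG}
\begin{gathered}
\ps{(\tau-\xi_0)u,u}=0,\qquad\|(\tau-\xi_0)u\|^2=\Theta_0/2,\\
\delta_0=1-4\ps{\cR(\tau-\xi_0)u,(\tau-\xi_0)u}.
\end{gathered}
\end{equation}

\subsection{Proof of Theorem \ref{band}}
Let $V=\rho^2/2-\xi$. The operators $M_0(\xi)\pm\rho=(\partial_\rho\mp V)^*(\partial_\rho\mp V)$ are non-negative, so $\nu_a\ge(1-|a|)\nu_0$. The function $\nu_0$ is positive and tends to $+\infty$ at $\pm\infty$ (see \cite[Section 2.1]{HL}), hence so does $\nu_a$. It remains to show that $\nu_a''>0$ at every critical point, since uniqueness then follows.

Let $\xi$ be a critical point, $\nu=\nu_a(\xi)$, and $v>0$ the normalized ground state. Perturbation theory gives
\begin{equation}\label{pert}
\int_\R Vv^2\,d\rho=0,\qquad\nu_a''(\xi)=2-8\ps{\cR Vv,Vv}.
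\end{equation}
Thus $G(\rho)=\int_{-\infty}^\rho Vv^2$ tends to $0$ at $\pm\infty$. We claim that
\begin{equation}\label{key}
|G|<v^2/2\quad\text{on }\R.
\end{equation}

We have $(v^2/2+G)'=v\varphi$, with $\varphi=v'+Vv$. Let $\mathsf V=\rho^3/6-\xi\rho$. The eigenvalue equation gives
$$(e^{-\mathsf V}\varphi)'=\big((1+a)\rho-\nu\big)e^{-\mathsf V}v .$$
Since $1+a>0$, the function $e^{-\mathsf V}\varphi$ decreases strictly up to $\rho_*=\nu/(1+a)$, and then increases strictly to its limit $0$ at $+\infty$. So $\varphi<0$ on $[\rho_*,\infty)$, and $\varphi$ vanishes at most once. As $v^2/2+G$ tends to $0$ at both ends, it must first increase and then decrease, and it is positive. The reflection $\rho\mapsto-\rho$ changes $a$ into $-a$ and $G(\rho)$ into $-G(-\rho)$. Since $1-a>0$, the same argument gives $v^2/2-G>0$. This proves \eqref{key}.

Now write $\cR Vv=fv$. Then $-(v^2f')'=Vv^2$, and $v^2f'=v(fv)'-v'(fv)$ vanishes at $-\infty$. Hence $f'=-G/v^2$. By \eqref{key}, $fG$ vanishes at $\pm\infty$, and
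$$\ps{\cR Vv,Vv}=\int fG'\,d\rho=\int\frac{G^2}{v^2}\,d\rho<\frac14\int v^2d\rho=\frac14 .$$
With \eqref{pert}, this gives $\nu_a''(\xi)>0$.\qed

\section{Coordinates near the boundary}

\subsection{Tubular coordinates}
Replacing $(h,\A)$ by $(h/b_0,\A/b_0)$ divides $P_h$ by $b_0^2$. Theorems \ref{main} and \ref{unif} are invariant under this change (in \eqref{model}, dilate $S$). In their proofs we may thus assume $|\B(x_0)|=1$.

Let $y=(y_1,y_2)$ be coordinates on $\partial\Om$ centred at $x_0$, and let $t$ be the distance to $\partial\Om$. The metric is $dt^2+g(y,t)$. Up to a constant factor, the volume is $m(y,t)\,dy\,dt$ with $m(0)=1$. After a local change of gauge, the potential is a $1$-form $A^0(y)+t\alpha(y,t)$ with no $dt$ component. Here $dA^0$ is $\pm\B\cdot\n$ times the area form, and $A^0$ can be any primitive of this $2$-form. The covector $\alpha(y,0)$ is the tangential part of $\B$ turned by a right angle.

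We let $t=h^{1/2}\tau$ and conjugate by $e^{i\Phi(y)/\sqrt h}$, for a real function $\Phi$ chosen below. Set
$$\pi_j=h^{1/2}D_{y_j}-h^{-1/2}A_j^0,\qquad w=d\Phi-\tau\alpha .$$
Near $x_0$, the operator $h^{-1}P_h$ becomes
$$L=m^{-1}D_\tau mD_\tau+m^{-1}\sum(\pi_j+w_j)\,m\,g^{jl}(\pi_l+w_l),$$
with the condition $\partial_\tau\psi=0$ at $\tau=0$. Moving the coefficients to the left, we obtain
\begin{equation}\label{L}
L=D_\tau^2+\sum g^{jl}\pi_j\pi_l+2\sum g^{jl}w_j\pi_l+|w|_g^2+h^{1/2}L'.
\end{equation}
Here $L'$ is a polynomial in $h^{1/2},\tau,D_\tau,\pi_1,\pi_2$ with coefficients smooth in $(y,t)$. All changes of variables below are normalized so as to be unitary. Norms and scalar products are those of $L^2(dy\,d\tau)$, unless they carry the index $\Om$.

\subsection{The oblique case}
Let $\theta_0=\theta(x_0)$ and $\Phi=0$. We take $y$ orthonormal at $x_0$, with $\alpha(0)=\cos\theta_0\,dy_1$ and $dA^0(0)=\sin\theta_0\,dy_1\wedge dy_2$. We choose $A^0=A_2^0\,dy_2$ with $A_2^0(0,y_2)=0$, and we replace $y_1$ by $A_2^0/\sin\theta_0$. This change is tangent to the identity at $0$, and now $A^0=\sin\theta_0\,y_1dy_2$ exactly.

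Let $\hbar=h^{1/2}$. The operators
$$Z_1=\frac{y_1}\hbar+\frac{\pi_2}{\sin\theta_0},\qquad Z_2=\frac{y_2}\hbar-\frac{\pi_1}{\sin\theta_0}$$
commute with $\pi_1$ and $\pi_2$. A Fourier transform in $y_1/\hbar$ and a linear change of variables lead to variables $(s,z)$ in which
\begin{equation}\label{subO}
\begin{gathered}
\pi=(s\sin\theta_0,\,D_s),\qquad Z=(D_z/\sin\theta_0,\,z),\\
y=\hbar\,(Z_1-D_s/\sin\theta_0,\ Z_2+s),\qquad t=\hbar\tau .
\end{gathered}
\end{equation}
We call $(s,\tau)$ the \emph{fast} variables and $z$ the \emph{slow} variable. The \emph{letters} are $Z_1$ and $Z_2$, each of weight $1$.

\subsection{The tangent case}
For a covector $p$ at $x_0$, let $X,Y$ be its components in an orthonormal basis whose first element is $\alpha(0)$. The quadratic form $\delta_0X^2+Y^2$ takes the value $\Lambda^2$ on the unit conormal to $\Gamma$. We choose $y=(r,s)$ such that $\Gamma=\{r=0\}$ and
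\begin{equation}\label{diag}
\delta_0X^2+Y^2=k^{2/3}(p_1^2+p_2^2)\quad\text{for }p=p_1dr+p_2ds .
\end{equation}
At $x_0$, the Euclidean norms are then
$$|dr|=\frac{k^{1/3}}\Lambda,\qquad|dr\wedge ds|=\frac{k^{2/3}}{\sqrt{\delta_0}},\qquad|\partial_s|=\frac{|dr|}{|dr\wedge ds|}=\frac{\sqrt{\delta_0}}{\Lambda k^{1/3}} .$$
In particular $|dr|\,|dr\wedge ds|=\kappa$. With a suitable sign for $s$, this gives $dA^0=(1+O(|y|))\,r\,dr\wedge ds$. So we can take $A^0=\frac12r^2\phi(y)\,ds$, with $\phi$ smooth and $\phi(0)=1$. We replace $r$ by $r\sqrt\phi$. This change is tangent to the identity at $0$, and now $A^0=\frac12r^2ds$ exactly.

Let $b(y)=|\alpha(y,0)|_g$, so that $b=|\B|+O(r^2)$. With a suitable sign for $r$, the norms above give
\begin{equation}\label{b}
\Theta_0(b-1)=ak^{2/3}r+k's^2+O(r^2+|rs|+|s|^3).
\end{equation}
Write $\xi_0b^{-1/2}\alpha(y,0)=\vartheta_1dr+\vartheta_2ds$ and take $\Phi=r\vartheta_1(0,s)+\int_0^s\vartheta_2(0,s')\,ds'$. Then, for some smooth $1$-form $\alpha'(y)$,
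\begin{equation}\label{w}
d\Phi-\tau\alpha(y,0)=(\xi_0b^{-1/2}-\tau)\,\alpha(y,0)+r\alpha'.
\end{equation}

Let $\hbar=h^{1/6}$. We use the variables
\begin{equation}\label{subT}
\begin{gathered}
r=\hbar^2\rho,\qquad s=\hbar S,\qquad t=\hbar^3\tau,\\
\pi_j=\hbar p_j,\qquad p_1=D_\rho,\qquad p_2=\hbar D_S-\rho^2/2 .
\end{gathered}
\end{equation}
From now on, $X$ and $Y$ denote the corresponding linear combinations of the operators $p_1,p_2$. The fast variable is $\tau$ and the slow variables are $(\rho,S)$. The letters are $p_1,p_2,S$, of weight $1$, and $\rho$, of weight $2$.

\subsection{Proof of Proposition \ref{generic}}
\emph{Openness.} In case (O) it follows from the implicit function theorem. In case (T), consider nearby fields, and use $r=\B\cdot\n$ as first coordinate in a fixed small neighbourhood of $x_0$. Since $a<1$, \eqref{crease} gives $\beta(r,s)\ge\beta(0,s)+\epsilon|r|$ there, for some $\epsilon>0$. The minima thus stay on $\Gamma$. On this curve $\beta=\Theta_0|\B|$ has a unique minimum, which is non-degenerate.

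\emph{Density.} A small vector field on $\partial\Om$, with zero flux through each component, is the trace of the curl of a small potential: take $A^0+t\alpha$, cut off near $\partial\Om$. It is therefore enough to perturb the trace of $\B$ while keeping these fluxes zero. We do so in three steps.

First, we make $0$ a regular value of $\B\cdot\n$. By Sard's theorem, this is achieved by adding a generic small combination of finitely many functions that have no common zero and have zero mean on each component. Let $x_0$ be a minimum of the new $\beta$.

Second, if $x_0\in\Gamma$, we multiply the normal component by $1+\epsilon$. This leaves $\beta$ unchanged on $\Gamma$ and does not decrease it elsewhere. It replaces $a\le1$ by $a/(1+\epsilon)$.

Third, we multiply the trace of $\B$, and hence $\beta$, by $1+\epsilon\phi(x)|x-x_0|^2$, with $\phi$ smooth and positive. Since $\B\cdot\n$ takes both signs on each component, $\phi$ can be chosen so that the fluxes remain zero. Assumption \ref{H} now holds.\qed

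\section{An effective operator}

\subsection{Formal reduction}
A \emph{word} is a product of letters, and its weight is the sum of their weights. A \emph{term of order $j$} is an operator $\hbar^jK\otimes W$, where $K$ is a differential operator with polynomial coefficients in the fast variables and $W$ is a word of weight at most $j$.

We expand the coefficients of \eqref{L} in Taylor series and substitute \eqref{subO} or \eqref{subT}. This gives a formal series $\sum\hbar^jL_j$, in which $\hbar^jL_j$ is a finite sum of terms of order $j$. In case (T), the letters are treated at this stage as non-commuting indeterminates, so that $p_2$ is not expanded.

Fix a cutoff $\chi=\chi_1(y)\chi_2(t)$, supported in the coordinate patch and equal to $1$ near $x_0$. The operator $L\chi$ has compactly supported coefficients, with the same Taylor series as those of $L$. Hence, for every $N$,
\begin{equation}\label{taylor}
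L\chi-\sum_{j\le N}\hbar^jL_j\quad\text{and}\quad\chi-1
\end{equation}
are finite sums of terms of order greater than $N$, multiplied on the left by bounded functions of $(y,t)$.

The next lemma is Bloch's form of degenerate perturbation theory \cite{Bl}.

\begin{lem}\label{bloch}
Let $H,e,u,\cE$ be as in Section \ref{known} and let $\mathcal A$ be a unital algebra. Let $L=H+\sum_{j\ge1}\epsilon^jL_j$, where each $L_j$ is a finite sum of products $K\otimes W$, with $K$ a differential operator with polynomial coefficients and $W\in\mathcal A$. Write $J=u\otimes1$ and $J^*(\varphi\otimes W)=\ps{\varphi,u}W$. Then there are formal series
$$U=J+\sum_{j\ge1}\epsilon^jU_j,\qquad F=e+\sum_{j\ge1}\epsilon^jF_j,$$
with $U_j\in(\cE\cap\mathrm{Dom}\,H)\otimes\mathcal A$ and $F_j\in\mathcal A$, such that $LU=UF$. Moreover,
$$F_1=J^*L_1J,\qquad F_2=J^*L_2J-J^*L_1\cR L_1J .$$
If each $L_j$ has weight at most $j$, then so do $U_j$ and $F_j$.
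\end{lem}

\begin{proof}
Set $U_0=J$, $F_0=e$, and define recursively
$$F_j=J^*\sum_{i=1}^jL_iU_{j-i},\qquad U_j=-\cR\Big(\sum_{i=1}^jL_iU_{j-i}-\sum_{i=1}^{j-1}U_{j-i}F_i\Big).$$
Then $J^*U_j=0$ for $j\ge1$. The two formulas are the projections on $u$ and on $u^\perp$ of the coefficient of $\epsilon^j$ in $LU=UF$.
\end{proof}

\subsection{The first three terms}
We apply Lemma \ref{bloch} with $\epsilon=\hbar$ and $e=\bmin$. The operator $H=L_0$ is $H(\theta_0)$ in case (O) and $\mathfrak h(\xi_0)$ in case (T). We regard $J$ as the isometry $f\mapsto u\otimes f$.

\begin{prop}\label{F2}
In case (O), $F_1$ is a real constant $c$, and $F_2$ is a self-adjoint shifted harmonic oscillator with eigenvalues $(n-\frac12)\omega+d$, $n\geq1$. In case (T), $F_1=0$ and $F_2$ is the operator \eqref{model}.
\end{prop}

\begin{proof}
\emph{Case (O).} Modulo terms of lower degree, $Z_1$ and $Z_2$ commute. The part of degree $j$ in $Z$ of $L_j$ is the $j$-th Taylor term at $y=0$ of the family
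$$H_y=D_\tau^2+\sum g^{jl}(y,0)\big(\pi_j-\tau\alpha_j(y,0)\big)\big(\pi_l-\tau\alpha_l(y,0)\big).$$
Here $y$ is a parameter and $H_y$ acts in $(s,\tau)$. So the top degree parts of $U_j$ and $F_j$ solve the recursion of Lemma \ref{bloch} for $H_y$. Summing them for $j\le2$ gives a quasimode of $H_y$ with error $O(|y|^3)$.

Since $dA^0=\sin\theta_0\,dy_1\wedge dy_2$ exactly, the components of $\pi$ in a $g(y,0)$-orthonormal basis have commutator $\pm i\,(\B\cdot\n)(y)$. Therefore $H_y$ is unitarily equivalent to $|\B(y)|H(\theta(y))$. Its only spectrum near $\bmin$ is $\beta(y)$. It follows that the top degree parts of $F_1$ and $F_2$ are the Taylor terms of $\beta$, namely $0$ and $\frac12\mathrm{Hess}\,\beta(x_0)(Z,Z)$.

The operator $L$ is symmetric for the weight $m$, and the $U_j$ satisfy the Neumann condition. Hence the formal series $\mathcal G=U^*mU=1+O(\hbar)$ satisfies $\mathcal GF=F^*\mathcal G$. At order $\hbar$, this shows that the constant $F_1$ is real. At order $\hbar^2$, it then gives $F_2=F_2^*$. So $F_2$ is the Weyl quantization of a real polynomial in $(z,\zeta)$ of degree two. Its Hessian is positive, with determinant $\omega^2$. This gives the spectrum.

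\emph{Case (T).} In \eqref{L}, the term $h^{1/2}L'$ and the dependence on $t$ contribute only from order $3$ on. By \eqref{w}, modulo such contributions,
$$|w|_g^2=(\tau b-\xi_0b^{1/2})^2+2r(\xi_0b^{-1/2}-\tau)\ps{\alpha,\alpha'}_g+r^2|\alpha'|_g^2 .$$
By \eqref{b}, the expansion of $b-1$ starts at order $2$. We find $L_1=-2(\tau-\xi_0)X$ and
$$L_2=X^2+Y^2+\frac2{\Theta_0}(\tau-\xi_0)^2\big(ak^{2/3}\rho+k'S^2\big)+(\tau-\xi_0)L_2',$$
where $L_2'$ is a linear combination of $\rho$, $S^2$, $Sp_1$ and $Sp_2$. By \eqref{dG}, $F_1=0$ and
$$F_2=\delta_0X^2+Y^2+ak^{2/3}\rho+k'S^2 .$$
We conclude with \eqref{diag}.
\end{proof}

\subsection{Estimates for the effective operator}
In case (T) we have $[p_1,p_2]=i\rho$, so $|\ps{\rho f,f}|\le\|p_1f\|^2+\|p_2f\|^2$. Since $a<1$,
\begin{equation}\label{coer}
\sum_{Q\in\{p_1,p_2,S\}}\|Qf\|^2\le C\ps{F_2f,f}.
\end{equation}
Commuting $p_1$ with $\rho(1+\rho^2)^{-1/2}p_2$, we also get $|\rho|+S^2\le C(F_2+1)$. Thus $F_2$ has compact resolvent. By Agmon estimates and elliptic regularity, its eigenfunctions are Schwartz functions, as they are in case (O).

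In both cases we fix $C_0\ge0$ such that $F_2+C_0\ge2$ for all $h\leq1$, and we set
$$\cM=F_2+C_0,\qquad\cL=\hbar^{-2}\big(h^{-1}P_h-\bmin-\hbar F_1\big)+C_0 .$$
Let $\cV_E$ be the range of $\one_{\cM\le E}$. The next lemma is a weak form of the maximal estimates of \cite{HN}. We give a direct proof.

\begin{lem}\label{bern}
If $W$ is a word of weight at most $j$, then $\|Wf\|\le C_WE^{j/2}\|f\|$ for all $h\le1$, $E\ge1$ and $f\in\cV_E$.
\end{lem}

\begin{proof}
In case (O), use creation and annihilation operators.

In case (T), divide $p_1,p_2,S$ by $E^{1/2}$ and $\rho,F_2$ by $E$, keeping the same names. The expression of $F_2$ and \eqref{coer} are unchanged, and $0\le F_2\le1$ on $\cV_E$. The non-zero commutators are
$$[p_1,p_2]=i\rho,\qquad[p_1,\rho]=-iE^{-3/2},\qquad[p_2,S]=-i\hbar/E .$$
We must show that each word is bounded on $\cV_E$, uniformly in $h$ and $E$. Below, $f\in\cV_E$ is a unit vector and $Q$ runs over $\{p_1,p_2,S\}$.

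Let $N_j$ be the norm of $\rho^j$ on the finite dimensional space $\cV_E$, with $N_{-1}=0$. We have
$$\ps{F_2\rho^jf,\rho^jf}=\mathrm{Re}\ps{\rho^jF_2f,\rho^jf}+k^{2/3}j^2E^{-3}\|\rho^{j-1}f\|^2 .$$
As $F_2f\in\cV_E$, \eqref{coer} gives $\|Q\rho^jf\|\le C(N_j+N_{j-1})$. Since
$$\|\rho^{j+1}f\|^2=\big|\ps{[p_1,p_2]\rho^jf,\rho^{j+1}f}\big|,$$
we obtain $N_{j+1}^2\le C(N_j+N_{j-1})(N_{j+1}+N_j)$. Starting from $N_0=1$, every $N_j$ is bounded.

Call \emph{length} of a word the number of its letters other than $\rho$. Permuting the letters of a word changes it by shorter words, with bounded coefficients. Suppose that all words of length at most $l$ are bounded, and let $W$ have length $l$. Then $[F_2,W]$ is a combination of words $W'$ and $QW'$, with $W'$ of length at most $l$. Moving $Q$ across the scalar product, we get
$$\sum_Q\|QWf\|^2\le C\,\mathrm{Re}\ps{WF_2f+[F_2,W]f,Wf}\le C'\Big(1+\sum_Q\|QWf\|\Big).$$
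So the words $QW$ are bounded, and hence so are all words of length $l+1$.
\end{proof}

We define $Tf=\chi\,(J+\hbar U_1+\hbar^2U_2)f$ and regard it as a function on $\Om$. For $f\in\cV_E$, it belongs to the domain of $P_h$.

\begin{prop}\label{T}
For $1\le E\le\hbar^{-2}$ and unit vectors $f,f'\in\cV_E$, we have
\begin{gather}
\|Tf-Jf\|+\big|\ps{Tf,Tf'}_\Om-\ps{f,f'}\big|\le C\hbar E^{1/2},\label{T1}\\
\|(\cL T-T\cM)f\|_\Om\le C\hbar E^{3/2}.\label{T2}
\end{gather}
\end{prop}

\begin{proof}
By \eqref{taylor} with $N=2$ and the identity $LU=UF$, the function $\hbar^2(\cL T-T\cM)f$ is a finite sum of expressions $\hbar^j\phi\cdot(\varphi\otimes Wf)$. Here $j\ge3$, $\phi$ is a bounded function, $\varphi\in\cE$, and $W$ has weight at most $j$. By Lemma \ref{bern}, each of them is $O((\hbar E^{1/2})^j)$. Since $\hbar E^{1/2}\le1$, this gives \eqref{T2}.

The functions $Tf-Jf$ and $(m-1)Tf$ have the same form with $j\ge1$. This gives \eqref{T1}.
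\end{proof}

Let $\cN(\cdot,E)$ count the eigenvalues that do not exceed $E$. The min-max principle on $T\cV_E$ gives $R,\eta>0$ such that
\begin{equation}\label{up}
\cN(\cM,E)\le\cN(\cL,E+R\hbar E^{3/2})\qquad\text{for }1\le E\le\eta\hbar^{-2}.
\end{equation}

\section{Construction of quasimodes}

\subsection{The oblique case}
Let $f_n$ be the $n$-th normalized eigenfunction of $F_2$. We apply Lemma \ref{bloch} to $F_2+\hbar F_3+\cdots$, with $u=f_n$ and $\mathcal A=\mathbb C$. This gives a formal eigenfunction of $F$. Its image by $U$ is a formal eigenfunction of $L$, with leading term $Jf_n$. The eigenvalue, multiplied by $h$, has the form stated in Theorem \ref{main}.

\subsection{The tangent case}\label{qT}
We conjugate by $e^{i\xi_aS/\hbar}$ and set $S=\hbar^{1/2}z$. Then $p_2=\hbar^{1/2}D_z-V$, with $V=\rho^2/2-\xi_a$. The series $F_2+\hbar F_3+\cdots$ becomes $\sum\hbar^{j/2}K_j$, where the $K_j$ are differential operators in $(\rho,z)$ with polynomial coefficients. The first ones are
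$$K_0=k^{2/3}M_a(\xi_a),\qquad K_1=-2k^{2/3}VD_z,\qquad K_2=k^{2/3}D_z^2+k'z^2+K_2' .$$
Here $K_2'$ is obtained from $F_3$ by setting $S=0$ and $p_2=-V$, so it acts in $\rho$ only.

Let $v$ be the normalized ground state of $M_a(\xi_a)$, and $E_0=k^{2/3}\nu_a(\xi_a)$. We apply Lemma \ref{bloch} in the variable $\rho$, with $\epsilon=\hbar^{1/2}$. By \eqref{pert}, the reduced series is
$$E_0+\hbar\Big(\tfrac12k^{2/3}\nu_a''(\xi_a)D_z^2+k'z^2+d\Big)+O(\hbar^{3/2}),\qquad d=\ps{K_2'v,v}.$$
By Theorem \ref{band}, $\frac12k^{2/3}\nu_a''(\xi_a)D_z^2+k'z^2$ is a harmonic oscillator. Its eigenvalues are
$$(n-\tfrac12)\sqrt{2k^{2/3}k'\nu_a''(\xi_a)}=(n-\tfrac12)\omega .$$
Let $f_n$ be its normalized eigenfunctions. A third application of Lemma \ref{bloch}, with $u=f_n$ and $\mathcal A=\mathbb C$, gives a formal eigenfunction of the reduced series.

Composing the three steps, we obtain a formal eigenfunction of $L$ in powers of $\hbar^{1/2}$, with leading term $u(\tau)v(\rho)f_n(z)$. Its coefficients are Schwartz functions that satisfy the Neumann condition.

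The series $\sum\hbar^{j/2}K_j$ is invariant under $(\hbar^{1/2},z)\mapsto(-\hbar^{1/2},-z)$, and $f_n$ is even or odd. The recursions respect this symmetry, so the eigenvalue contains only integer powers of $\hbar$. Multiplied by $h$, it has the form stated in Theorem \ref{main}.

\subsection{Truncation}\label{trunc}
In both cases we truncate the formal eigenfunction and multiply it by $\chi$. The result is in the domain of $P_h$ and its norm tends to $1$. By \eqref{taylor}, it is a quasimode whose error is as high a power of $h$ as we wish.

By the spectral theorem, for each $n$ and $N$, all sufficiently long truncations of the $n$-th series lie within $O(h^N)$ of the spectrum of $P_h$. As in \cite{Ra}, it follows that all the coefficients, including $d$, are real. It remains to identify the corresponding eigenvalue with $\lambda_n(h)$.

\section{Lower bounds}

In Sections \ref{s61} and \ref{s62} we consider a sequence $h\to0$ and energies $E=E_h\ge1$ such that $\hbar^2E\to0$. We set $\Pi=\one_{\cL\le E}$. On the range of $\Pi$ we have $0\le P_h\le(\bmin+o(1))h$. All limits are uniform over the unit vectors $\psi$ of this range.

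\subsection{A qualitative localization}\label{s61}

\begin{lem}\label{loc}
There are cutoffs $\chi_h$, with supports shrinking to $x_0$, such that $\Psi=\chi_h\psi$, written in the variables of Section 3, and $f=J^*\Psi$ satisfy
$$\|\psi-\chi_h\psi\|_\Om\to0,\qquad\|\Psi-Jf\|\to0,\qquad\hbar\|\cM^{1/2}f\|\to0 .$$
\end{lem}

\begin{proof}
We use two standard bounds, see \cite{HM1} and \cite[Chapter 9]{FH}. For every neighbourhood $\mathcal U$ of $x_0$ there is $\epsilon>0$ such that
\begin{align}
q_h(\varphi)&\ge h(b_{\min}-o(1))\|\varphi\|_\Om^2,&&\varphi\in H_0^1(\Om),\label{r1}\\
q_h(\varphi)&\ge h(\bmin-o(1))\|\varphi\|_\Om^2+\epsilon h\int_{\Om\setminus\mathcal U}|\varphi|^2dx,&&\varphi\in H^1(\Om).\label{r2}
\end{align}
They follow from a partition of unity of mesh $h^{3/8}$ and a comparison, on each piece, with a constant field in $\R^3$ or in $\R^3_+$.

Let $\tau=h^{-1/2}\mathrm{dist}(\cdot,\partial\Om)$, and let $N_j$ be the norm of $\tau^j$ on the range of $\Pi$. For $j\ge1$ we have $\tau^j\psi\in H^1_0(\Om)$ and
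$$q_h(\tau^j\psi)=\mathrm{Re}\ps{\tau^jP_h\psi,\tau^j\psi}_\Om+hj^2\|\tau^{j-1}\psi\|_\Om^2 .$$
With \eqref{r1} this gives $(b_{\min}-\bmin-o(1))N_j^2\le j^2N_{j-1}^2$. Hence $N_1$ and $N_2$ are bounded.

By \eqref{r2}, the mass of $\psi$ outside any fixed neighbourhood of $x_0$ tends to $0$. If the supports of $\chi_h$ shrink slowly enough, we get the first assertion, and also
$$q_h(\chi_h\psi)=\mathrm{Re}\ps{P_h\psi,\chi_h^2\psi}_\Om+h^2\|\psi\nabla\chi_h\|_\Om^2\le(\bmin+o(1))h .$$
Since $\tau\Psi$ is bounded, we may freeze $m$, $g$, $\alpha$ and $d\Phi$ at $x_0$:
\begin{equation}\label{frozen}
\|D_\tau\Psi\|^2+\big\|\big(\pi+d\Phi(0)-\tau\alpha(0)\big)\Psi\big\|_{g(0)}^2\le\bmin+o(1),\qquad\|\Psi\|\to1 .
\end{equation}
In particular $\pi_1\Psi$ and $\pi_2\Psi$ are bounded.

\emph{Case (O).} The left side of \eqref{frozen} is the form of $H(\theta_0)\otimes1$. The spectral gap gives $\Psi-Jf\to0$. Moreover $\hbar\|Zf\|\le\|y\Psi\|+C\hbar\|\pi\Psi\|\to0$, which gives the last assertion.

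\emph{Case (T).} The left side of \eqref{frozen} is $\mathcal Q(\Psi)+\|\hbar Y\Psi\|^2$, where
$$\mathcal Q(\Psi)=\|D_\tau\Psi\|^2+\|(\tau-\xi_0-\hbar X)\Psi\|^2 .$$
The operator $X$ is gauge equivalent to a constant coefficient derivative in the slow variables. It is thus self-adjoint, and the spectral theorem gives $\mathcal Q(\Psi)\ge\ps{\mu(\xi_0+\hbar X)\Psi,\Psi}$. Since $\bmin=\Theta_0$, we deduce that $\hbar Y\Psi\to0$ and that $\Psi'=\one_{|\hbar X|>\epsilon}\Psi\to0$ for every $\epsilon>0$.

We have $\mathcal Q(\Psi)=\mathcal Q(\Psi')+\mathcal Q(\Psi-\Psi')$ and $\mathcal Q(\Psi-\Psi')\ge\Theta_0-o(1)$. Hence $\mathcal Q(\Psi')\to0$. Also $\|\tau\Psi'\|^2\le\|\Psi'\|\,\|\tau^2\Psi\|\to0$. Therefore $\hbar X\Psi'\to0$, and as $\epsilon$ is arbitrary, $\hbar X\Psi\to0$.

The form of $\mathfrak h(\xi_0)$, evaluated at $\Psi$, thus tends to $\Theta_0$. The spectral gap gives $\Psi-Jf\to0$. Finally,
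$$\hbar^2\|\cM^{1/2}f\|^2\le C\Big(\hbar^2+\|\pi\Psi\|^2+\int(|r|+s^2)|\Psi|^2\Big)\to0.\qedhere$$
\end{proof}

\subsection{Localization at the scale of the gaps}\label{s62}

\begin{prop}\label{sharp}
There is a constant $C$, independent of the sequence $(h,E_h)$, such that for every $R\ge1$,
$$\limsup_{h\to0}\ \sup_\psi\big\|\one_{\cM>E+R\hbar E^{3/2}}\,f\big\|^2\le C/R .$$
\end{prop}

\begin{proof}
We start with an estimate of Davis--Kahan type \cite{DK}. Let $I=(E',E'']$ with $E<E'<E''\le\hbar^{-2}$, and let $T_I=\Pi T\one_I(\cM)$. Then
$$T_I=-\int_0^\infty e^{\lambda\cL}\,\Pi(\cL T-T\cM)\one_I(\cM)\,e^{-\lambda\cM}\,d\lambda,$$
because the integrand is the derivative of $e^{\lambda\cL}T_Ie^{-\lambda\cM}$. By \eqref{T2},
\begin{equation}\label{syl}
\|T_I\|\le\frac{C\hbar\,(E'')^{3/2}}{E'-E}.
\end{equation}

Now fix $\eta\in(0,1)$ and take $I=(E+R\hbar E^{3/2},\eta\hbar^{-2}]$. We cut $I$ at the points $2^jE$, $j\ge1$, and apply \eqref{syl} to each piece. The first piece contributes at most $C/R$. The piece starting at $2^jE$ contributes at most $C\hbar(2^jE)^{1/2}$. Summing this geometric series, we find
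$$\|T_I\|\le C/R+C\eta^{1/2}.$$
Let $f_I=\one_I(\cM)f$. By \eqref{T1}, Lemma \ref{loc}, and the fact that $m\to1$ on the support of $\Psi$,
$$\|f_I\|^2=\ps{Jf_I,\Psi}\le|\ps{Tf_I,\psi}_\Om|+C\eta^{1/2}+o(1)\le C/R+C\eta^{1/2}+o(1).$$
By Lemma \ref{loc} again, $\one_{\cM>\eta\hbar^{-2}}f\to0$. We conclude by letting $\eta\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{unif}}
Fix $R\geq1$ with $C/R<1$ in Proposition \ref{sharp}. Since $\|f\|\to1$, the linear map $\psi\mapsto\one_{\cM\le E+R\hbar E^{3/2}}f$ is injective on the range of $\Pi$ for small $h$. This holds along every sequence with $h\to0$ and $\hbar^2E\to0$. Hence there are $\eta,h_0>0$ such that
\begin{equation}\label{low}
\cN(\cL,E)\le\cN(\cM,E+R\hbar E^{3/2})\qquad\text{for }h<h_0,\quad1\le E\le\eta\hbar^{-2}.
\end{equation}
Taking $E=1$ shows that $\cL>1$ for small $h$, because $\cM\geq2$. We apply \eqref{up} with $E=\lambda_n(\cM)$ and then \eqref{low} with $E=\lambda_n(\cL)$. After decreasing $\eta$, we obtain
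$$|\lambda_n(\cL)-\lambda_n(\cM)|\le C\hbar\,\lambda_n(\cM)^{3/2}\qquad\text{whenever }\lambda_n(\cM)\le\eta\hbar^{-2}.$$
By Proposition \ref{F2}, $\lambda_n(\cM)$ is comparable to $n$ in case (O), and to $e_n(h)\ge E_0>0$ in case (T). Multiplying by $h\hbar^2$ gives the theorem.\qed

\subsection{Proof of Theorem \ref{main}}
In case (O), Theorem \ref{unif} shows that $\lambda_n(h)$ is simple, and that it is the only eigenvalue within $\omega h^2/2$ of \eqref{three}. It is therefore the eigenvalue found in Section \ref{trunc}.

In case (T), the error in Theorem \ref{unif} is as large as the gaps, and we need a compactness argument. Fix $n$ and let
$$E=C_0+E_0+(n\omega+d)\hbar .$$
The $j$-th quasimode of Section \ref{qT} corresponds, for $\cL$, to the value
\begin{equation}\label{values}
C_0+E_0+\big((j-\tfrac12)\omega+d\big)\hbar+O(\hbar^2).
\end{equation}
The first $n$ quasimodes thus give $n$ distinct eigenvalues below $E$. It is enough to prove that $\cN(\cL,E)\le n$ for small $h$.

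\paragraph{Compactness}~\\
Let $\psi$ be unit vectors in the range of $\one_{\cL\le E}$, along a sequence $h\to0$. We claim that, in the variables $(\rho,z)$ of Section \ref{qT}, a subsequence of $f$ converges in $L^2$ to a function $v\otimes\varphi$.

Let $f^R=\one_{\cM\le E+R\hbar E^{3/2}}f$. Then $\ps{(F_2-E_0)f^R,f^R}\le C_R\hbar$. In these variables,
$$F_2-E_0=k^{2/3}\big(M_a(\xi_a+\hbar^{1/2}D_z)-\nu_a(\xi_a)\big)+k'\hbar z^2,$$
and both terms are non-negative. So $zf^R$ is bounded.

Let $\zeta$ be the variable dual to $z$. By Theorem \ref{band},
$$\nu_a(\xi_a+\hbar^{1/2}\zeta)-\nu_a(\xi_a)\ge C^{-1}\min(\hbar\zeta^2,1).$$
Hence the mass of $f^R$ in $\{|\zeta|>\zeta_0\}$ is at most $C_R(\zeta_0^{-2}+\hbar)$. For $|\zeta|\le\zeta_0$, the ground state of $M_a(\xi_a+\hbar^{1/2}\zeta)$ tends uniformly to $v$, and the spectral gap is bounded below. It follows that $f^R=v\otimes\varphi^R+o(1)$, where $\varphi^R=\int f^Rv\,d\rho$.

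The sequence $\varphi^R$ is bounded, and it is tight both in $z$ and in $\zeta$. It is therefore relatively compact in $L^2(\R)$. By Proposition \ref{sharp}, $\limsup\|f-f^R\|^2\le C/R$. A diagonal argument proves the claim.

\paragraph{Conclusion}~\\
Suppose that $\cN(\cL,E)\ge n+1$ along a sequence $h\to0$, and take $n+1$ orthonormal eigenfunctions with eigenvalues at most $E$. By Lemma \ref{loc} and the claim, along a subsequence they converge in the rescaled variables to functions $u\otimes v\otimes\varphi_i$, where $\varphi_1,\dots,\varphi_{n+1}$ are orthonormal.

Fix $j>n$. The value \eqref{values} exceeds $E$ by at least $\omega\hbar/4$, and the $j$-th quasimode of $\cL$ can be taken with error $o(\hbar)$. Its scalar product with each of our eigenfunctions therefore tends to $0$. This means that $\ps{\varphi_i,f_j}=0$.

Since $(f_j)_{j\geq1}$ is a Hilbert basis, the $n+1$ orthonormal functions $\varphi_i$ lie in the span of $f_1,\dots,f_n$. This is impossible, and the theorem is proved.\qed

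\end{document}
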